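\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cone}{\overline V_+}
\newcommand{\eps}{\varepsilon}

\title{Locality, Positivity, and Lorentz Covariance\\
The Role of the Two-Point Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is determined when a local quantum field with arbitrary interaction
in $d\geq3$ spacetime dimensions is Lorentz covariant. If its two-point
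function is Poincar\'e covariant and of positive frequency, then all
its $n$-point functions are Poincar\'e covariant and satisfy the
spectrum condition. For Bose fields of short-distance dimension less
than $d/2$, even the Lorentz invariance of the two-point function is
automatic, and this threshold is sharp. The only technical hypothesis
is that the order of the $n$-point distribution be $o(n^2)$.
\end{abstract}

\section{Introduction}

Locality and the spectrum condition both refer to the light cone, and
it is an old question to what extent they force a quantum field to be
Lorentz covariant. They are known to come close. Together with
translation invariance, they imply that the energy-momentum spectrum
has a Lorentz invariant shape \cite{BB,BE}, and that each Wightman
function is a finite sum of components of Lorentz covariant functions
\cite{Str,BEG,BV}. The latter result is known as the finite covariance
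theorem. In two spacetime dimensions, Borchers constructed a
representation of the Poincar\'e group from the modular group of a
wedge algebra \cite{Bor}.

In higher dimensions there is an obstruction. Yngvason exhibited local
generalized free fields of positive energy that are not Lorentz
covariant \cite{Yng}, and Gaier and Yngvason characterized the
covariant fields in this class \cite{GY}. A generalized free field is,
however, determined by its two-point function. These results therefore
leave open whether an interaction can break Lorentz invariance in the
higher $n$-point functions while the two-point function remains
invariant.

For interacting theories, covariant representations have been
constructed from modular groups \cite{BGL,GL} and from products of
modular conjugations \cite{BDFS,KL}. There it is a hypothesis that the
modular objects act geometrically on the local algebras or on the
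fields. Thus one group of results assumes no Lorentz symmetry and does
not arrive at covariance, while the other arrives at covariance from a
symmetry assumption on the full theory.

It will be shown here that the obstruction in the two-point function is
the only one. For a finite multiplet of local Bose and Fermi fields in
a Hilbert space, the results are the following.
\begin{enumerate}
\item If the two-point function is Poincar\'e covariant and of positive
frequency, then the fields are covariant under a unitary representation
of the Poincar\'e group that satisfies the spectrum condition (Theorem
\ref{thm:main}). Not even translation invariance is assumed for $n\neq2$.
\item Bose fields whose two-point functions are translation invariant,
of positive frequency, and of short-distance dimension less than $d/2$
are Lorentz scalars (Theorem \ref{thm:auto}). This covers all canonical
Bose fields.
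\item In a translation invariant theory that is not Lorentz covariant,
the spins occurring in the finite covariance theorem obey a sharp
additive bound, which is determined by the two-point function
(Corollary \ref{cor:finite}).
\end{enumerate}
The first statement may be compared with the Jost--Schroer theorem
\cite{SW}, but it allows any mass spectrum, and the fields need not be
free.

One technical hypothesis is made: the order of the $n$-point
distribution must be $o(n^2)$. Polynomial energy bounds, or the linear
growth condition of Osterwalder and Schrader \cite{OS}, make it $O(n)$.
No self-adjointness of the fields is required. For Bose fields, the
hypothesis can be replaced by the existence of local von Neumann
algebras. We do not know whether it can be dropped altogether.

Since Tomita's theorem is not available for algebras of unbounded
fields, the proof works with the Wightman functions directly. Under a
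boost of rapidity $t$, each of them is a Laurent polynomial in $e^t$.
The leading coefficient of the $2n$-point function is positive with
respect to two reflections whose product is a Euclidean rotation by
$\pi/n$. This forces the degree \emph{per field} to be an integer for
Bose fields and a half-odd integer for Fermi fields. The degrees are
also convex in $n$, so they are either exactly proportional to $n$ or
grow at least quadratically.

Several tools come from earlier work. Spin and statistics were compared
by means of reflection positivity and the KMS condition in
Ref.~\cite{BF}, and by means of products of two reflections in
Ref.~\cite{KL}, in both cases for theories with a given symmetry. The
doubling argument in Section \ref{sec:words} is that of the chessboard
estimate \cite{FILS}. The passage from boosts to translations of
positive energy adapts arguments of Wiesbrock \cite{Wie}.

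The setting is fixed in Section \ref{sec:prel}. Section \ref{sec:stat}
defines the boost exponents and states their properties, which are
proved in Section \ref{sec:proofs}. Poincar\'e covariance is derived in
Section \ref{sec:cov}. Section \ref{sec:other} treats noncovariant
fields, local von Neumann algebras, and some counterexamples, and is
followed by a conclusion.

\subsection{Preliminaries}\label{sec:prel}

Let $\R^d$, $d\geq3$, be Minkowski spacetime with the product
$xy=x^0y^0-\mathbf x\cdot\mathbf y$. Denote by $\cone$ the closed
forward light cone and by $\cP$ the universal covering of the
restricted Poincar\'e group.

A \emph{wedge} is a region that has the form
\[ W=\{x:\,x^+>0,\ x^->0\},\qquad x^\pm:=x^1\pm x^0, \]
in suitable oriented and time-oriented inertial coordinates. Its boosts
$\Lambda_t$ multiply $x^\pm$ by $e^{\pm t}$, and its reflection $j$
multiplies $x^\pm$ by $-1$. Both leave the remaining coordinates
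$x_\perp$ unchanged, so $\Lambda_{i\pi}=j$. The opposite wedge $W':=jW$
is spacelike to $W$, and its boosts are $t\mapsto\Lambda_{-t}$.

Let $\cS$ be the Schwartz space on $\R^d$, and let $\cS(W)$ be the
closure of $C_0^\infty(W)$ in $\cS$. Put
\[ \tilde f(p):=\int e^{ipx}f(x)\,dx,\qquad
\alpha_tf:=f\circ\Lambda_{-t},\qquad jf:=f\circ j. \]
All tensor products are algebraic, and $\alpha_t$ acts on all factors
at once. For $F=f_1\otimes\dots\otimes f_n$, put
$F^*:=\bar f_n\otimes\dots\otimes\bar f_1$. Regarding $F$ as a function
on $\R^{dn}$, define
$\|F\|_N:=\max_{|\beta|+|\gamma|\leq N}\sup|x^\beta\partial^\gamma F|$.
The chain rule gives
\begin{equation}\label{eq:norm}
\|\alpha_tF\|_N\leq C_{n,N}\,e^{N|t|}\|F\|_N .
\end{equation}

The following properties will be assumed throughout.
\begin{itemize}
\item[(A)] \emph{Tempered Hermitian fields.} Let $E=E_B\oplus E_F$ be a
finite-dimensional real vector space. For $a\in E$ and $f\in\cS$, there
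is an operator $\phi_a(f)$, real-linear in $a$ and linear in $f$, that
maps a dense subspace $\cD$ of a Hilbert space $\cH$ into itself. One
has $\phi_a(\bar f)\subset\phi_a(f)^*$, and the matrix elements between
vectors in $\cD$ are tempered distributions. The space $\cD$ is
obtained by applying the polynomials in the fields to a unit vector
$\Omega$.
\item[(B)] \emph{Locality.} If $a,b\in E_B\cup E_F$ and if $f$ and $g$
have spacelike separated supports, then $\phi_a(f)$ and $\phi_b(g)$
anticommute if $a,b\in E_F$, and commute otherwise.
\item[(C)] \emph{Positive frequency.} If $\tilde f$ vanishes on
$\cone$, then $\phi_a(f)\Omega=0$.
\end{itemize}
Charged fields are included through their real and imaginary parts.
Condition (C) concerns the two-point function only, and no group is
assumed to act in $\cH$.

The elements of $E_B\cup E_F$ will be called \emph{letters}. For a word
$w=a_1\dots a_n$, let $w^*$ be the reversed word, and write
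\[ \phi_w(f_1\otimes\dots\otimes f_n):=\phi_{a_1}(f_1)\cdots\phi_{a_n}(f_n),
\qquad \omega_w(F):=\langle\Omega,\phi_w(F)\Omega\rangle . \]
Scalar products are linear in the second argument, and $\omega_w=1$ for
the empty word.

A separately continuous multilinear form on $\cS$ is jointly
continuous. Hence there is a least integer $N_n\geq0$ such that
\begin{equation}\label{eq:order}
|\omega_w(F)|\leq C_w\|F\|_{N_n}
\end{equation}
for all words of length $n$ and all $F=f_1\otimes\dots\otimes f_n$. It
follows that the vector $\phi_w(F)\Omega$ depends continuously on
$f_1,\dots,f_n$. The next condition is used only where this is stated.
\begin{itemize}
\item[(G)] \emph{Subquadratic growth.} $N_n/n^2\to0$ as $n\to\infty$.
\end{itemize}
Nothing is required of the constants $C_w$.\footnote{Suppose that a
Hamiltonian $H\geq0$ with $H\Omega=0$ implements the time translations,
and that $\|\phi_a(f)\Psi\|\leq C\|f\|_s\|(1+H)^r\Psi\|$ for integers
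$r$ and $s$. Estimate the factors in $\phi_w(F)\Omega$ from left to
right. Each step distributes at most $r$ time derivatives over the
remaining test functions, so $N_n\leq(r+s)n$.} Conditions (A)--(C) and
the numbers $N_n$ do not depend on the inertial coordinates, so all
wedges can be treated alike.

\subsection{Boost exponents: definitions and statements}\label{sec:stat}

Fix a wedge $W$. The first statement is a version of the finite
covariance theorem for the present setting.

\begin{proposition}\label{prop:laurent}
For each word $w$ of length $n$, there are unique continuous $n$-linear
forms $\omega_{w,k}$ on $\cS(W)$ such that
\[ \omega_w(\alpha_tF)=\sum_{k\in\Z,\ |k|\leq N_n}e^{kt}\,\omega_{w,k}(F)
\qquad\text{for all } t\in\R,\ F\in\cS(W)^{\otimes n}. \]
\end{proposition}
This is proved in Section \ref{sec:laurent}.

Define the \emph{boost exponents} of a word $w$ and of a letter $a$ by
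\[ e^\pm(w):=\max\{\pm k:\,\omega_{w,k}\neq0\},\qquad
\kappa^\pm(a):=\tfrac12\,e^\pm(aa), \]
where $\max\emptyset=-\infty$. The numbers $\kappa^\pm(a)$ depend only
on the two-point function of $\phi_a$. Denote by $a^m$ the word that
consists of $m$ copies of $a$.

\begin{proposition}\label{prop:integer}
Let $n\geq1$, and suppose that $e^\pm(a^{2n})$ is finite. Then
\[ \frac{e^\pm(a^{2n})}{2n}\in
\begin{cases}\Z&\text{if }a\in E_B,\\ \Z+\frac12&\text{if }a\in E_F.\end{cases} \]
\end{proposition}
This is proved in Section \ref{sec:integer}.

\begin{theorem}\label{thm:additive}
Assume (G).
\begin{itemize}
\item[(i)] $e^\pm(a^{2n})=2n\,\kappa^\pm(a)$ for every letter $a$ and
every $n\geq1$.
\item[(ii)] $e^\pm(a_1\dots a_n)\leq\kappa^\pm(a_1)+\dots+\kappa^\pm(a_n)$
for every word.
\end{itemize}
\end{theorem}
So the behaviour of all $n$-point functions under boosts is controlled
by the two-point function. The proof is given in Section
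\ref{sec:additive}.

\section{Boost exponents: proofs}\label{sec:proofs}

\subsection{Complex boosts and the wedge reflection}

For $f\in C_0^\infty(W)$, $\eps>0$, and $z\in\C$, define
\[ f_{\eps,z}:=(\pi\eps)^{-1/2}\int_\R e^{-(s-z)^2/\eps}\,\alpha_sf\,ds . \]
By (\ref{eq:norm}), the integral converges in $\cS(W)$ and is entire in
$z$. The support of $f_{\eps,z}$ lies in $W$, because $x^+x^-$ is boost
invariant and bounded away from zero on the support of $f$.

Let $\cA$ be the linear span of these functions. It is dense in
$\cS(W)$, since $f_{\eps,0}\to f$ as $\eps\to0$. One has
$\alpha_tf_{\eps,z}=f_{\eps,z+t}$, so the boosts extend by analytic
continuation to a group $(\alpha_z)_{z\in\C}$ of linear bijections of
$\cA$. The space $\cA$ is closed under complex conjugation, and
$\overline{\alpha_zf}=\alpha_{\bar z}\bar f$.

The first part of the next lemma is familiar from the work of Bisognano
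and Wichmann and of Unruh \cite{BW,Unr}. It does not require
covariance.

\begin{lemma}\label{lem:kms}
Let $f\in\cA$, let $F=f_1\otimes\dots\otimes f_n\in\cA^{\otimes n}$,
let $a$ be a letter, and let $w$ be a word of length $n$.
\begin{itemize}
\item[(i)] $\phi_a(\alpha_{i\pi}f)\Omega=\phi_a(jf)\Omega$.
\item[(ii)] $\phi_w(\alpha_{i\pi}F)\Omega
=\pm\phi_{w^*}(jf_n\otimes\dots\otimes jf_1)\Omega$, with a sign that
depends only on $w$.
\item[(iii)] $\omega_{aw}(f\otimes F)=\pm\omega_{wa}(F\otimes\alpha_{2\pi i}f)$.
The sign is negative if $a$ is fermionic and $w$ contains an odd number
of fermionic letters, and positive otherwise.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of (i)]
It suffices to consider $f=g_{\eps,z}$ with $g\in C_0^\infty(W)$. For
$p\in\cone$, the function
\[ h(\zeta):=\int e^{ip\Lambda_\zeta x}g(x)\,dx \]
is entire. One has
\[ p\Lambda_\zeta x=\tfrac12(p^0-p^1)x^+e^{\zeta}
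-\tfrac12(p^0+p^1)x^-e^{-\zeta}-p_\perp\cdot x_\perp , \]
and this has nonnegative imaginary part if $x\in W$ and
$0\leq\operatorname{Im}\zeta\leq\pi$. So $h$ is bounded on this strip,
and a shift of the contour gives
\[ \int_\R e^{-(s-z-i\pi)^2/\eps}h(s)\,ds
=\int_\R e^{-(s-z)^2/\eps}h(s+i\pi)\,ds . \]
For real $s$, the numbers $h(s)$ and $h(s+i\pi)$ are the Fourier
transforms at $p$ of $\alpha_sg$ and $j\alpha_sg$, respectively. Hence
the Fourier transforms of $\alpha_{i\pi}f$ and $jf$ agree on $\cone$,
and (C) applies.

\smallskip\noindent\emph{Proof of (ii).}
Apply (i) to the rightmost field. The new test function is supported in
$W'$, so by (B) this field can be moved to the left of all fields that
are still localized in $W$. Repeat this $n$ times.

\smallskip\noindent\emph{Proof of (iii).}
Put $g:=\alpha_{i\pi}f$. Since $\alpha_{i\pi}\bar g=\bar f$, statement
(i) yields
\begin{equation}\label{eq:g}
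\phi_a(\bar f)\Omega=\phi_a(j\bar g)\Omega,\qquad
\phi_a(jg)\Omega=\phi_a(\alpha_{2\pi i}f)\Omega .
\end{equation}
Using Hermiticity and (B), one obtains
\[ \omega_{aw}(f\otimes F)=\omega_{aw}(jg\otimes F)
=\pm\omega_{wa}(F\otimes jg)=\pm\omega_{wa}(F\otimes\alpha_{2\pi i}f).
\qedhere \]
\end{proof}

Let $\cD_W$ be the span of the vectors $\phi_w(F)\Omega$ with
$F\in\cS(W)^{\otimes n}$, $n\geq0$.

\begin{lemma}\label{lem:cyclic}
$\cD_W$ is dense in $\cH$ for every wedge $W$.
\end{lemma}
\begin{proof}
Denote its closure by $\cH_W$. Since $\alpha_{i\pi}\cA=\cA$, Lemma
\ref{lem:kms}.(ii) shows that $\cH_W=\cH_{W'}$ for every wedge. If
$W_1\supset W$ is a translate of $W$, it follows that
\[ \cH_W\subset\cH_{W_1}=\cH_{W_1'}\subset\cH_{W'}=\cH_W . \]
Every compact set lies in some such $W_1$. So $\cH_W$ contains all
vectors $\phi_w(F)\Omega$ with compactly supported test functions, and
these are total in $\cH$.
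\end{proof}

\subsection{Proof of Proposition \ref{prop:laurent}}\label{sec:laurent}

\begin{proof}
Let $F=f_1\otimes\dots\otimes f_n\in\cA^{\otimes n}$, and let $w$
contain $m$ fermionic letters. Applying Lemma \ref{lem:kms}.(iii) to
each of the $n$ letters in turn, one finds
\[ \omega_w(F)=(-1)^{m(m-1)}\omega_w(\alpha_{2\pi i}F)
=\omega_w(\alpha_{2\pi i}F). \]
The entire function $z\mapsto\omega_w(\alpha_zF)$ therefore has the
period $2\pi i$, and it is a holomorphic function of
$e^z\in\C\setminus\{0\}$. By (\ref{eq:norm}) and (\ref{eq:order}), it
is bounded by a multiple of $e^{N_n|\operatorname{Re}z|}$. So its
Laurent series contains only the powers $e^{kz}$ with $|k|\leq N_n$.

The coefficients are fixed linear combinations of the values at
$2N_n+1$ distinct real points. They are thus continuous multilinear
forms, and the expansion extends from $\cA$ to $\cS(W)$ for real $z$.
Uniqueness follows from the linear independence of the exponentials.
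\end{proof}

Comparing coefficients, one obtains for test functions in $\cA$
\begin{align}
\omega_{w,k}(\alpha_zF)&=e^{kz}\omega_{w,k}(F),\qquad z\in\C,\label{eq:weight}\\
\omega_{aw,k}(f\otimes F)&=\pm\omega_{wa,k}(F\otimes\alpha_{2\pi i}f),\label{eq:kmsk}
\end{align}
with the sign of Lemma \ref{lem:kms}.(iii).

\subsection{Reflections of words}\label{sec:words}

\begin{lemma}\label{lem:cs}\mbox{}
\begin{itemize}
\item[(i)] $e^\pm(w)$ is invariant under cyclic permutations of $w$.
\item[(ii)] $e^\pm(uv)\leq\frac12\big(e^\pm(uu^*)+e^\pm(v^*v)\big)$ for
all words $u$ and $v$, which may be empty.
\end{itemize}
\end{lemma}
\begin{proof}
Statement (i) follows from (\ref{eq:kmsk}) and the density of $\cA$.
For (ii), replace $F$ and $G$ by $\alpha_tF$ and $\alpha_tG$ in the
Schwarz inequality
\[ |\omega_{uv}(F\otimes G)|^2\leq
\omega_{uu^*}(F\otimes F^*)\,\omega_{v^*v}(G^*\otimes G), \]
and let $t\to\pm\infty$.
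\end{proof}

The next lemma will be used for two different alphabets. If an alphabet
carries an involution $b\mapsto b^*$, put
$(b_1\dots b_n)^*:=b_n^*\dots b_1^*$.

\begin{lemma}\label{lem:chess}
Let $\cG$ be a nonempty set of words of length $2n$ that is closed
under cyclic permutations. Suppose that $uv\in\cG$ implies
$uu^*\in\cG$ whenever $u$ has length $n$. Then $\cG$ contains
$(bb^*)^n$ for some $b$.
\end{lemma}
\begin{proof}
Call a block of consecutive letters \emph{alternating} if it has the
form $bb^*bb^*\dots$. Every block of length one is alternating. Suppose
that a word in $\cG$ contains an alternating block of length $r\leq n$.
Permute it cyclically to a word $uv$ in which this block ends at
position $n$. Then $uu^*\in\cG$ contains an alternating block of length
$2r$. By iteration one obtains an alternating block of length at least
$n$. One more step with $r=n$ gives the statement.
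\end{proof}

\subsection{Proof of Proposition \ref{prop:integer}}\label{sec:integer}

\begin{proof}
Put $k:=\pm e^\pm(a^{2n})$ and $B:=\omega_{a^{2n},k}$. For
$F,G\in\cA^{\otimes n}$, one has
\begin{equation}\label{eq:Bpos}
B(F^*\otimes G)=\lim_{t\to\pm\infty}e^{-kt}
\big\langle\phi_{a^n}(\alpha_tF)\Omega,\phi_{a^n}(\alpha_tG)\Omega\big\rangle ,
\end{equation}
so the left-hand side is a positive semidefinite Hermitian form.

Now distribute the $2n$ arguments evenly over the circle of imaginary
rapidities. Put
\[ y_m:=\frac{(2m-2n-1)\pi}{2n},\qquad
T(f_1,\dots,f_{2n}):=B(\alpha_{iy_1}f_1\otimes\dots\otimes\alpha_{iy_{2n}}f_{2n}) \]
for $f_1,\dots,f_{2n}\in\cA$. Regard the arguments of $T$ as words over
the alphabet $\cA$, with complex conjugation as the involution. The
form $T$ has three properties.

First, $T\neq0$. Indeed, $B\neq0$, the space $\cA$ is dense in
$\cS(W)$, and each $\alpha_{iy}$ is a bijection of $\cA$.

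Second, $T$ is reflection positive. For $u=(f_1,\dots,f_n)$, put
$F_u:=\alpha_{iy_{n+1}}f_1\otimes\dots\otimes\alpha_{iy_{2n}}f_n$.
Since $y_{2n+1-m}=-y_m$ and
$\overline{\alpha_{iy}f}=\alpha_{-iy}\bar f$, one has
$T(u^*v)=B(F_u^*\otimes F_v)$. By (\ref{eq:Bpos}), it follows that
\begin{equation}\label{eq:Tpos}
T(uu^*)\geq0,\qquad |T(uv)|^2\leq T(uu^*)\,T(v^*v)
\end{equation}
for all words $u$ and $v$ of length $n$.

Third, $T$ is cyclic up to a phase. Let $\sigma:=1$ if $a\in E_B$ and
$\sigma:=-1$ if $a\in E_F$. Since $2n-1$ is odd, this is the sign in
(\ref{eq:kmsk}). One has $y_{m+1}=y_m+\pi/n$ and
$y_1+2\pi=y_{2n}+\pi/n$. So (\ref{eq:kmsk}) and (\ref{eq:weight}) give
\begin{equation}\label{eq:Tcyc}
\begin{split}
T(f_1,\dots,f_{2n})
&=\sigma B(\alpha_{iy_2}f_2\otimes\dots\otimes\alpha_{iy_{2n}}f_{2n}
\otimes\alpha_{i(y_1+2\pi)}f_1)\\
&=\sigma e^{i\pi k/n}\,T(f_2,\dots,f_{2n},f_1).
\end{split}
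\end{equation}

By these properties, Lemma \ref{lem:chess} applies to the set of words
on which $T$ does not vanish. Hence there is an $f\in\cA$ with
\[ 0\neq T(f,\bar f,\dots,f,\bar f)
=\sigma e^{i\pi k/n}\,T(\bar f,f,\dots,\bar f,f). \]
Both words have the form $uu^*$, so both values of $T$ are positive.
One concludes that $e^{2\pi i\,k/(2n)}=\sigma$, which is the statement.
\end{proof}

\subsection{Proof of Theorem \ref{thm:additive}}\label{sec:additive}

Fix one of the two signs, and omit it from the notation. If
$\kappa(a)=-\infty$, then $\phi_a(f)\Omega=0$ for all $f\in\cS(W)$. By
Lemma \ref{lem:cs}.(i), every word containing $a$ then has the exponent
$-\infty$, and both statements hold. So only letters with finite
$\kappa(a)$ need to be considered.

\begin{proof}[Proof of (i)]
Put $c_n:=e(a^{2n})$, so that $c_0=0$ and $c_1=2\kappa(a)$. Lemma
\ref{lem:cs}.(ii) with $u=a^{n-1}$ and $v=a^{n+1}$ gives
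\[ 2c_n\leq c_{n-1}+c_{n+1}. \]
By induction all $c_n$ are finite, and the differences
$\delta_n:=c_n-c_{n-1}$ are nondecreasing.

Suppose that $\delta_m>\delta_1$ for some $m$. For $n\geq m$, the
number $\delta_{n+1}$ is then strictly larger than the mean $c_n/n$ of
$\delta_1,\dots,\delta_n$. It follows that
\[ \frac{c_{n+1}}{2(n+1)}>\frac{c_n}{2n}. \]
By Proposition \ref{prop:integer}, the two sides differ by an integer,
hence by at least one. Therefore
\[ N_{2n}\geq c_n\geq2n\Big(n-m+\frac{c_m}{2m}\Big)
\qquad\text{for all }n\geq m, \]
which contradicts (G). So all $\delta_n$ are equal, and $c_n=nc_1$.

\smallskip\noindent\emph{Proof of (ii).}
Fix a finite set of letters, and consider words over this set. For
$w=a_1\dots a_m$, put $\eta(w):=e(w)-\sum_r\kappa(a_r)$. Both parts of
Lemma \ref{lem:cs} remain true with $\eta$ in place of $e$.

Let $\cG$ be the set of words of length $2n$ on which $\eta$ is
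maximal. The maximum is finite, and $\cG$ is closed under cyclic
permutations. If $uv\in\cG$ and $u$ has length $n$, the inequality
$2\eta(uv)\leq\eta(uu^*)+\eta(v^*v)$ forces $uu^*\in\cG$. Lemma
\ref{lem:chess}, with the trivial involution on the letters, shows that
$\cG$ contains some $a^{2n}$. By (i), the maximum is zero.

For a word $w$ of odd length, one has
$\eta(w)\leq\frac12\eta(ww^*)\leq0$.
\end{proof}

\section{Poincar\'e covariance}\label{sec:cov}

The boost exponents will now be used to construct a representation of
$\cP$. Let $D$ be a continuous real representation of $\cP$ in $E$ that
is trivial on the translations and leaves $E_B$ and $E_F$ invariant.
For $g\in\cP$, put $gf:=f\circ g^{-1}$. The symmetry assumption is the
following.
\begin{itemize}
\item[(D)] \emph{Covariant two-point function.} For all letters $a,b$,
all $f_1,f_2\in\cS$, and all $g\in\cP$,
\[ \langle\Omega,\phi_{D(g)a}(gf_1)\phi_{D(g)b}(gf_2)\Omega\rangle
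=\langle\Omega,\phi_a(f_1)\phi_b(f_2)\Omega\rangle . \]
\end{itemize}

\begin{theorem}[Covariance and spectrum condition]\label{thm:main}
Assume (A)--(D) and (G).
\begin{itemize}
\item[(i)] There is a unique strongly continuous unitary representation
$U$ of $\cP$ in $\cH$ with $U(g)\Omega=\Omega$ and
\[ U(g)\phi_a(f)U(g)^*=\phi_{D(g)a}(gf). \]
\item[(ii)] The generators of the translations $U(x)=e^{iPx}$ have
their joint spectrum in $\cone$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
Fix a wedge $W$, and let $b_t$ be the one-parameter subgroup of $\cP$
that covers $\Lambda_t$. A boost generator is a hyperbolic element of a
subalgebra $\mathfrak{so}(1,2)\cong\mathfrak{sl}(2,\R)$, so it is
diagonalizable over $\R$ in every finite-dimensional real
representation. Choose a basis of letters with
$D(b_t)a=e^{\lambda(a)t}a$. By (D), each of them satisfies
\begin{equation}\label{eq:diag}
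e^{2\lambda(a)t}\,\omega_{aa}(\alpha_tF)=\omega_{aa}(F).
\end{equation}
This is the only use that will be made of (D). It implies
$\kappa^\pm(a)\leq\mp\lambda(a)$.

For a word $w=a_1\dots a_n$ over this basis, put
$\lambda(w):=\sum_r\lambda(a_r)$. If $\omega_{w,k}\neq0$, Theorem
\ref{thm:additive} gives both $k\leq-\lambda(w)$ and
$-k\leq\lambda(w)$. So only $k=-\lambda(w)$ can occur, and
\begin{equation}\label{eq:wedgeinv}
e^{\lambda(w)t}\,\omega_w(\alpha_tF)=\omega_w(F)
\qquad\text{for all }F\in C_0^\infty(W)^{\otimes n}.
\end{equation}
By multilinearity, all $n$-point functions are thus invariant under the
joint action of $b_t$ on letters and test functions, provided that the
supports lie in $W$. This holds for every wedge.

Next let $F$ be any product of compactly supported test functions, and
let $\ell$ be a future-directed lightlike vector. Choose coordinates in
which $\ell=(1,1,0,\dots,0)$ and in which all supports lie in
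$W=\{x:\,x^\pm>0\}$. The wedge $W-\ell$ contains $W$. If $\hat b_t$
denotes its boost group, then $\hat b_{-t}b_t$ is the translation by
$(e^{-t}-1)\ell$. Two applications of (\ref{eq:wedgeinv}) show that
$\omega_w(F)$ is unchanged by this translation. Since $F$, $t$, and
$\ell$ are arbitrary, the $n$-point functions are translation
invariant.

Every compact set can be translated into $W$, so the condition on the
supports in (\ref{eq:wedgeinv}) can now be dropped. The boosts and the
translations generate $\cP$, and by continuity the invariance extends
to test functions in $\cS$. Hence
\[ U(g)\,\phi_{a_1}(f_1)\cdots\phi_{a_n}(f_n)\Omega
:=\phi_{D(g)a_1}(gf_1)\cdots\phi_{D(g)a_n}(gf_n)\Omega \]
defines a representation by isometries of $\cD$ onto itself. It is
strongly continuous because the right-hand side is continuous in $g$.
Uniqueness follows from the cyclicity of $\Omega$.

\smallskip\noindent\emph{Proof of (ii).}
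Let $W$ and $\ell$ be as above, and write $U(b_t)=e^{itK}$. For a word
$w$ over the chosen basis and
$F=f_1\otimes\dots\otimes f_n\in\cA^{\otimes n}$, the function
\[ t\mapsto e^{itK}\phi_w(F)\Omega=e^{\lambda(w)t}\phi_w(\alpha_tF)\Omega \]
has an entire extension. So $\phi_w(F)\Omega$ lies in the domain of
$e^{-\pi K}$, and Lemma \ref{lem:kms}.(ii) gives
\[ e^{-\pi K}\phi_w(F)\Omega
=\pm e^{i\pi\lambda(w)}\phi_{w^*}(jf_n\otimes\dots\otimes jf_1)\Omega . \]
Since $e^{-\pi K}$ is closed, this extends to all $f_r\in\cS(W)$. Now
$W+\ell\subset W$ and $j\ell=-\ell$, so
\begin{equation}\label{eq:flip}
e^{-\pi K}U(\ell)\Psi=U(-\ell)e^{-\pi K}\Psi
\end{equation}
for all $\Psi\in\cD_W$. The space $\cD_W$ is dense by Lemma
\ref{lem:cyclic} and invariant under $e^{itK}$, so it is a core for
$e^{-\pi K}$.\footnote{Let $Q$ be the spectral measure of $K$. If
$\Phi$ is orthogonal to $\cD_W$ in the graph scalar product, then for
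each $\Psi\in\cD_W$ the finite measure
$(1+e^{-2\pi k})\,d\langle\Phi,Q(k)\Psi\rangle$ has vanishing Fourier
transform. Hence $\langle\Phi,\Psi\rangle=0$, and $\Phi=0$.} Therefore
(\ref{eq:flip}) holds on the whole domain of $e^{-\pi K}$.

Let $\Psi$ have compact spectral support with respect to $K$. The
function
\[ h(z):=\langle e^{-i\bar zK}\Psi,U(\ell)e^{-izK}\Psi\rangle \]
is entire and bounded on the strip $0\leq\operatorname{Im}z\leq\pi$.
By $\Lambda_t\ell=e^t\ell$ and (\ref{eq:flip}), its boundary values are
\[ h(t)=\langle\Psi,U(e^t\ell)\Psi\rangle,\qquad
h(t+i\pi)=\langle\Psi,U(-e^t\ell)\Psi\rangle . \]
So $s\mapsto\langle\Psi,e^{isP\ell}\Psi\rangle$ is the boundary value
of the bounded holomorphic function $h(\log s)$ on the upper half
plane. It follows that the spectral measure of $P\ell$ in $\Psi$ is
supported in $[0,\infty)$. These vectors $\Psi$ are dense, so
$P\ell\geq0$. As this holds for all future-directed lightlike $\ell$,
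the spectrum of $P$ lies in $\cone$.
\end{proof}

The fields thus satisfy all Wightman axioms except possibly the
uniqueness of the vacuum. That axiom cannot follow, because a mixture
of two vacuum states satisfies the hypotheses as well.

For fields that are not too singular, no Lorentz invariance needs to be
assumed at all.

\begin{theorem}[Automatic Lorentz covariance]\label{thm:auto}
Assume (A), (B), (G), and $E=E_B$. Suppose that for each $a$ in a basis
of $E$ there is a positive measure $\mu_a$ on $\cone$ with
\[ \|\phi_a(f)\Omega\|^2=\int|\tilde f|^2\,d\mu_a
\qquad\text{and}\qquad
\mu_a\{p:\,p^0\leq R\}=o(R^d)\quad\text{as }R\to\infty . \]
Then the conclusions of Theorem \ref{thm:main} hold with the trivial
representation $D$.
\end{theorem}

\begin{proof}
Condition (C) holds, and $\omega_{aa}$ is translation invariant. It
suffices to show that $\omega_{aa}$ is Lorentz invariant, for then
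(\ref{eq:diag}) holds with $\lambda(a)=0$ for every wedge. Write
$\mu:=\mu_a$.

For a unit vector $\mathbf n\in\R^{d-1}$, consider the wedge
$\{x:\,\mathbf n\cdot\mathbf x>|x^0|\}$, its boosts $\Lambda_t$, and
its exponent $e_{\mathbf n}:=e^+(aa)$. By translation invariance and
continuity, the expansion of Proposition \ref{prop:laurent} for
$\omega_{aa}$ extends to all test functions in $\cS$, with the same
exponents and with continuous coefficients.

Suppose that $e_{\mathbf n}\geq2$. The leading coefficient of
\[ \omega_{aa}\big(\alpha_t(\bar f\otimes f)\big)
=\int|\tilde f(\Lambda_{-t}p)|^2\,d\mu(p) \]
is a continuous nonnegative quadratic form that does not vanish
identically. It is therefore positive for some $f$ with
$\tilde f\in C_0^\infty$. Hence, for some integer $R\geq1$, the
function
\[ q_R(t,\mathbf n):=
\mu\{p:\,p^0\cosh t-\mathbf p\cdot\mathbf n\,\sinh t\leq R\} \]
satisfies
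\begin{equation}\label{eq:bad}
\liminf_{t\to\infty}e^{-2t}q_R(t,\mathbf n)>0 .
\end{equation}

We show that (\ref{eq:bad}) fails for almost all $\mathbf n$. Let
$t\geq1$ and $p\in\cone$, and let $\theta\in[0,\pi]$ be the angle
between $\mathbf n$ and $\mathbf p$. If $\mathbf p=0$, measure $\theta$
from any fixed direction. Since
$1-\max(\cos\theta,0)\geq\theta^2/\pi^2$, one has
\[ p^0\cosh t-\mathbf p\cdot\mathbf n\,\sinh t
\geq p^0\big(e^{-t}+\pi^{-2}\theta^2\sinh t\big). \]
If the left-hand side is at most $R$, then $p^0\leq Re^t$ and
$\theta\leq C_R(p^0e^t)^{-1/2}$. Put $\gamma:=(d-2)/2$, and average
over the sphere $S^{d-2}$. This gives
\[ \int q_R(t,\mathbf n)\,d\mathbf n\leq\mu\{p^0\leq1\}
+C'_R\,e^{-\gamma t}\int_{1<p^0\leq Re^t}(p^0)^{-\gamma}\,d\mu(p). \]
Summing over dyadic ranges of $p^0$, one finds that the last integral
is $o(e^{(d-\gamma)t})$. Since $d-2\gamma=2$, the right-hand side is
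$o(e^{2t})$. By Fatou's lemma, almost every $\mathbf n$ violates
(\ref{eq:bad}) for all integers $R$.

So $e_{\mathbf n}<2$ for almost all $\mathbf n$. By Proposition
\ref{prop:integer}, the exponent is even or $-\infty$, and hence
$e_{\mathbf n}\leq0$. Replacing $\mathbf n$ by $-\mathbf n$ reverses
the sign of $t$. For almost all $\mathbf n$, the expansion therefore
contains neither positive nor negative powers of $e^t$. By continuity,
$\omega_{aa}$ is invariant under the boosts in all directions, and
these generate the restricted Lorentz group.
\end{proof}

A field has short-distance dimension at most $\Delta$ if
$\mu\{p^0\leq R\}=O(R^{2\Delta})$. So the theorem applies whenever
$\Delta<d/2$, which is one unit above the dimension of the free field.
For a canonical field, the equal-time commutation relations give
$\int_{|\mathbf p|\leq R}p^0\,d\mu=cR^{d-1}$, and the bound holds as
well.

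The condition $o(R^d)$ cannot be weakened to $O(R^d)$. The time
derivative of a free scalar field satisfies this weaker bound and all
other hypotheses, and it is not a scalar field.

\section{Other hypotheses}\label{sec:other}

If the two-point function is not covariant, Theorem \ref{thm:additive}
still limits the violation of Lorentz invariance. Let $s(a)$ be the
maximum of $\kappa^+(a)$ over all wedges. It is at most $N_2/2$, and we
consider only letters with $s(a)>-\infty$. In the next statement, the
Lorentz group acts on the spacetime arguments alone.

\begin{corollary}[Finite covariance with a sharp bound]\label{cor:finite}
Assume (A)--(C) and (G), and let all $n$-point functions be translation
invariant. For $w=a_1\dots a_n$, the restricted Lorentz transforms of
$\omega_w$ span a finite-dimensional space. On this space, every boost
generator is diagonalizable, with integer eigenvalues of modulus at
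most $s(a_1)+\dots+s(a_n)$. For $w=a^{2m}$, this bound is attained.
\end{corollary}
\begin{proof}
Denote the bound by $S$. By translation invariance, the expansion of
Proposition \ref{prop:laurent} holds for all test functions. Theorem
\ref{thm:additive}.(ii), applied to $W$ and to $W'$, shows that only
exponents with $|k|\leq S$ occur. So $\prod_{|k|\leq S}(X-k)$
annihilates $\omega_w$ for every boost generator $X$.

The set of boost generators is invariant under conjugation. Hence these
operators annihilate all Lorentz transforms of $\omega_w$ and, by
differentiation, the module generated from $\omega_w$ by the enveloping
algebra. The Lorentz Lie algebra has a basis of boost generators, so
this module is finite-dimensional by the Poincar\'e--Birkhoff--Witt
theorem. Each boost acts on it as a polynomial in its generator. The
module is therefore invariant under the group, and it contains all
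transforms of $\omega_w$. The last statement follows from Theorem
\ref{thm:additive}.(i).
\end{proof}

For Bose fields that are associated with von Neumann algebras, the
growth condition is not needed, because the Tomita--Takesaki theorem
\cite{Tak} can take the place of Theorem \ref{thm:additive}. Consider
the following condition.
\begin{itemize}
\item[(N)] For each wedge $W$ there is a von Neumann algebra $\cM$ such
that the closure of $\phi_a(f)$ is affiliated with $\cM$ for
$f\in C_0^\infty(W)$, and with $\cM'$ for $f\in C_0^\infty(W')$.
\end{itemize}

\begin{proposition}\label{prop:net}
If $E=E_B$, Theorems \ref{thm:main} and \ref{thm:auto} hold with (N) in
place of (G).
\end{proposition}
\begin{proof}
Condition (G) was used only to derive (\ref{eq:wedgeinv}) from
(\ref{eq:diag}), so it suffices to replace this step.

The projection onto $\overline{\cM\Omega}$ lies in $\cM'$ and fixes
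$\Omega$, so by (N) it fixes $\cD_W$. By Lemma \ref{lem:cyclic},
$\Omega$ is cyclic for $\cM$, and likewise for $\cM'$. Let $S$ be the
Tomita operator of $(\cM,\Omega)$, and put $\Delta:=S^*S$. Affiliation
implies
\begin{equation}\label{eq:weak}
\langle A\Omega,\phi_a(f)\Psi\rangle=\langle A\phi_a(\bar f)\Omega,\Psi\rangle
\qquad(A\in\cM',\ f\in C_0^\infty(W),\ \Psi\in\cD).
\end{equation}
For $\Psi=\Omega$ this gives $S\phi_a(f)\Omega=\phi_a(\bar f)\Omega$,
which extends to $f\in\cS(W)$ because $S$ is closed. The same relation
holds for $S^*$ and $f\in\cS(W')$. By (\ref{eq:g}), one obtains
\[ \Delta\phi_a(f)\Omega=\phi_a(\alpha_{2\pi i}f)\Omega
\qquad\text{for all }f\in\cA . \]

Let $a$ be a basis letter, and put
$\phi^t_a(f):=e^{\lambda(a)t}\phi_a(\alpha_tf)$. By (\ref{eq:diag}),
the maps $\phi_a(f)\Omega\mapsto\phi^t_a(f)\Omega$ define a unitary
group $e^{itK_a}$ on the closure $\cK_a$ of $\phi_a(\cS(W))\Omega$. If
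$\cK_a\neq\{0\}$, then $\lambda(a)\in\Z$ by Proposition
\ref{prop:integer}. So $\Delta$ agrees with $e^{-2\pi K_a}$ on
$\phi_a(\cA)\Omega$, which is a core for the latter operator by the
argument used for (\ref{eq:flip}). The resolvents of the two operators
then agree on $\cK_a$, and $V:=\Delta^{-it/2\pi}$ restricts to
$e^{itK_a}$.

By the Tomita--Takesaki theorem, $V^*\cM'V=\cM'$. If $\Psi$ and $V\Psi$
lie in $\cD$, two applications of (\ref{eq:weak}) give, for all
$A\in\cM'$,
\[ \langle A\Omega,V\phi_a(f)\Psi\rangle
=\langle V^*AV\phi_a(\bar f)\Omega,\Psi\rangle
=\langle A\phi^t_a(\bar f)\Omega,V\Psi\rangle
=\langle A\Omega,\phi^t_a(f)V\Psi\rangle . \]
Induction on the length of $w$ yields
$V\phi_w(F)\Omega=e^{\lambda(w)t}\phi_w(\alpha_tF)\Omega$. The scalar
product with $\Omega$ is (\ref{eq:wedgeinv}).
\end{proof}

Two examples show the limits of these results. In both, $\chi$ is the
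free massless scalar field in four dimensions.

The positivity of the scalar product is needed. Let $\psi_0$ and
$\psi_1$ be independent copies of $\partial_0\chi$, with two-point
function $w$. Let $\psi_2$ be a further independent Gaussian field with
two-point function $-w$, acting in a space with indefinite metric. The
local field ${:}\psi_0^2{:}+\sqrt2\,\psi_1\psi_2$ has a vanishing, and
hence invariant, two-point function. Its three-point function is
$8\,w(x_1-x_2)w(x_1-x_3)w(x_2-x_3)$, which is not Lorentz invariant.

There is also no analogue for the rotation group alone. Take the direct
sum of the three fields $\partial_1\chi$, $\partial_2\chi$, and
$\partial_3\chi$, with equal weights for the three vacua. Put
$q_r(f):=\|\partial_r\chi(f)\Omega\|^2$ for real $f$. The second moment
of the resulting field is $\frac13\sum_rq_r(f)$, which is rotation
invariant. Its fourth moment is $\sum_rq_r(f)^2$, which is not.

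\section*{Conclusion}

For local fields in a Hilbert space whose $n$-point functions have
subquadratic order, Poincar\'e covariance and the spectrum condition
are properties of the two-point function. No interaction can violate
them in the higher correlations alone. For Bose fields below the
dimension $d/2$, translation invariance and positive frequency of the
two-point function already imply Lorentz covariance.

Both facts rest on a spin-statistics relation for the leading
coefficient of each $2n$-point function, which holds without any
symmetry or growth assumption. It remains open whether the growth
condition can be removed from the covariance theorems. In a
counterexample, the orders $N_{2n}$ would have to grow at least
quadratically, and a bosonic counterexample could not satisfy (N).

\end{document}
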